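\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\TT{\mathbb{T}}
\def\QQ{\mathbb{Q}}
\def\CC{\mathbb{C}}
\def\st{\mathfrak{s}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{notas}[thm]{Notations}

\begin{document}

\title{The limit laws of trigonometric sums with small gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A probability on $\RR$ is the limit law of $\frac1{\sqrt N}\sum_{k=1}^N\cos(2\pi q_kx)$, for some increasing sequence of positive integers $(q_k)$, if and only if it is centered with variance at most $1/2$. We prove this, together with its analogue for the function of the Erd\H{o}s--Fortet example and for every centered continuous positive definite function. All these laws occur under the gap condition $q_{k+1}/q_k\ge 1+k^{-\alpha}$ when $\alpha>1$, and this fails when $\alpha<1$.
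\end{abstract}

\section*{Introduction}

Consider a strictly increasing sequence $(q_k)$ of positive integers and a centered 1-periodic real function $\varphi$. An old question is to find the asymptotic distribution, for $x$ uniform in $[0,1]$, of
\begin{equation}\label{sums}
\frac1{\sqrt N}\sum_{k=1}^N\varphi(q_kx).
\end{equation}
For $\varphi(x)=\cos(2\pi x)$ it is gaussian when $q_{k+1}/q_k\ge q>1$ (Salem and Zygmund \cite{SZ}), and more generally when $q_{k+1}/q_k\ge1+c_k/\sqrt k$ with $c_k\to\infty$ (Erd\H{o}s \cite{Er}). For other regular functions the central limit theorem depends on the arithmetic of the sequence (Gaposhkin \cite{Ga}, Aistleitner and Berkes \cite{AB}). We refer to \cite{ABT} for a survey.

The first non gaussian limit was found by Erd\H{o}s and Fortet (see \cite{Kac}). For $q_k=2^k-1$ and $\varphi(x)=\cos(2\pi x)+\cos(4\pi x)$, the sums (\ref{sums}) converge to a mixture of gaussian laws. Conze and Le Borgne \cite{CLB} explained this example by means of modified ergodic sums, and obtained such mixtures for large classes of dynamical systems. Several other limits are known for the cosine. The squares give a law with heavy tails (Jurkat and van Horne \cite{JvH}). Non gaussian infinitely divisible laws appear at the border of the condition of Erd\H{o}s (Berkes \cite{Be}, Takanobu \cite{Ta}). Gaussian mixtures, and gaussian laws with a loss of variance, were obtained in \cite{BG,FT,Fu}. Each of these examples comes from a particular structure, and we know of no earlier description of the set of all limit laws.

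We give this description here. If $\varphi(x)=\sum_{j\ge1}\gamma_j\cos(2\pi jx)$ with summable $\gamma_j\ge0$, the limit laws of (\ref{sums}) are exactly the probabilities $\nu$ such that
$$\int t\,d\nu(t)=0,\qquad \int t^2\,d\nu(t)\le\frac12\,\varphi(0)^2 .$$
The limit is taken along all integers $N$, for one fixed sequence $(q_k)$. For instance, there is a sequence for which $\sqrt{2/N}\sum_{k\le N}\cos(2\pi q_kx)$ converges in distribution to a fair coin with values $\pm1$. The limit may also be asymmetric, or carried by a Cantor set.

The statements are given in Section \ref{sec1}. In Section \ref{sec2} we show that finitely many consecutive blocks of a trigonometric sum can imitate the increments of a given martingale on a suitable subset of the circle, and be small elsewhere. In Section \ref{sec3} we assemble these blocks into one sequence. The imitation has to be restarted from time to time, which disturbs the distribution. We arrange that only a small part of the circle is disturbed at any given time.

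Quadratic phases are a classical tool for flat polynomials (see Kahane \cite{Kah}). Section \ref{sec2} samples a function on a torus along a quadratic sequence, adjusts its Fourier coefficients with auxiliary variables, and packs the resulting intervals by a hypergraph matching. As far as we know, this scheme comes from the recent construction of flat polynomials with coefficients $\pm1$ \cite{O1,O2}. We claim no priority for it, and we use no statement from these papers. They control the modulus of one polynomial for each length, whereas we need to prescribe the values of all the partial sums of one series. Apart from standard analysis, we use a matching theorem of Kahn \cite{Kahn} and the Rokhlin lemma for $\ZZ^d$ \cite{Co,KW}.

Throughout, $\TT=\RR/\ZZ$ and $e(t)=\exp(2\pi\sqrt{-1}\,t)$. Every torus carries its Haar probability. The measure of a set $A$ is $|A|$ and its cardinality is $\#A$. The spectrum of a function is the set of its frequencies. For a finite set $S$ of positive integers we write
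$$P_S(x):=\sum_{n\in S}e(nx).$$

\section{From the example of Fortet and Erd\H{o}s to arbitrary laws}\label{sec1}

\subsection{The set of limit laws}

\begin{notas}
Given a strictly increasing sequence $(q_k)$ of positive integers, we put
$$Z_N(x):=\sqrt2\,\sum_{k=1}^N\cos(2\pi q_kx),\qquad\text{so that }\|Z_N\|_2^2=N.$$
\end{notas}

\begin{thm}\label{main}
Let $\nu$ be a centered probability on $\RR$ with variance at most $1$, and let $(c_k)$ be a positive sequence tending to $0$. There is a strictly increasing sequence $(q_k)$ of positive integers, satisfying
\begin{equation}\label{gap}
q_{k+1}/q_k\ge1+c_k/k\quad\text{for all large }k,
\end{equation}
such that $Z_N/\sqrt N$ converges in distribution to $\nu$.

For the same sequence, the sums (\ref{sums}) converge in distribution to $\nu$, under every absolutely continuous probability on $\TT$, for every real function
$$\varphi(x)=\sqrt2\,\sum_{j\ge1}\gamma_j\cos(2\pi jx)\quad\text{with}\quad\sum_j|\gamma_j|<\infty,\quad\sum_j\gamma_j=1 .$$
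If $\nu$ is symmetric, there is a sequence with the same properties for sines in place of cosines.
\end{thm}

\begin{cor}\label{class}
Let $\varphi(x)=\sum_{j\ge1}\gamma_j\cos(2\pi jx)$, with $\gamma_j\ge0$ and $0<\gamma:=\sum_j\gamma_j<\infty$. A probability $\nu$ is the limit law of (\ref{sums}) for some strictly increasing sequence of positive integers if and only if it is centered with variance at most $\gamma^2/2$.

For $\varphi(x)=\sum_{j\ge1}\gamma_j\sin(2\pi jx)$, the limit laws are the symmetric probabilities with variance at most $\gamma^2/2$.
\end{cor}

\begin{proof}
The sums (\ref{sums}) are centered, and by the triangle inequality their $L^2$ norm is at most $\gamma/\sqrt2$. By uniform integrability and Fatou's lemma, a limit law is centered with variance at most $\gamma^2/2$. In the second case the sums are odd, so their law is symmetric. The converse is Theorem \ref{main} applied to $\sqrt2\,\varphi/\gamma$.
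\end{proof}

Thus the limit laws for the function $\cos(2\pi x)+\cos(4\pi x)$ of Erd\H{o}s and Fortet are the centered laws with variance at most 2. In their example, as in \cite{CLB}, the limit fails to be gaussian because the local variance depends on the point. In Theorem \ref{main} the limit is the same on every interval.

When the normalization is left free, no restriction remains. This may be compared with the result of Thouvenot and Weiss \cite{TW} for ergodic stationary processes.

\begin{thm}\label{free}
For every probability $\mu$ on $\RR$ and every positive sequence $c_k\to0$, there are a strictly increasing sequence $(q_k)$ satisfying (\ref{gap}) and numbers $b_N\to\infty$ such that $Z_N/b_N$ converges in distribution to $\mu$.
\end{thm}

Both theorems are proved in Section \ref{sec3}.

\subsection{The gap condition}

Consider the condition $q_{k+1}/q_k\ge1+ck^{-\alpha}$ for all large $k$, where $c>0$. For $\alpha<1/2$ the only limit law of $Z_N/\sqrt N$ is ${\cal N}(0,1)$, by \cite{Er}. For $\alpha>1$ every centered law with variance at most 1 occurs, by Theorem \ref{main}. The next proposition shows that the exponent 1 cannot be lowered. We do not determine the exact set of limit laws for $1/2\le\alpha\le1$.

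\begin{prop}
If $q_{k+1}/q_k\ge1+ck^{-\alpha}$ for all large $k$, with $0\le\alpha<1$, then $Z_N/\sqrt N$ does not converge in distribution to $\frac34\delta_0+\frac18(\delta_{-2}+\delta_2)$, a centered law with variance $1$.
\end{prop}

\begin{proof}
Fix $\beta\in(\alpha,1)$ and put $N'=N+\lceil N^\beta\rceil$. The ratio $q_{N'}/q_N$ grows faster than any power of $N$. So, for large $N$, the numbers $\pm q_k$, $N'<k\le4N$, are at mutual distance at least $N^4q_N$. Cut $\TT$ into intervals $I$ of length $1/(Nq_N)$. On each of them $Z_N$ varies by at most 9, and by expanding the square we get
\begin{equation}\label{condvar}
\int_I(Z_{4N}-Z_{N'})^2\le3N|I|+O\Big(\frac{N^2}{N^4q_N}\Big)=(3N+o(1))\,|I|.
\end{equation}

Suppose that the convergence holds. Let $U$ be the union of the intervals on which $|Z_N|/\sqrt N$ stays within $0.1$ of $2$. Then $|U|\to1/4$. Outside a set of measure $o(1)$, $Z_{4N}/\sqrt N$ is within $0.05$ of $\{0,\pm4\}$ and $|Z_{N'}-Z_N|\le0.05\sqrt N$. Hence $|Z_{4N}-Z_{N'}|\ge1.8\sqrt N$ on $U$, except on a set of measure $o(1)$. As $1.8^2>3$, this contradicts (\ref{condvar}).
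\end{proof}

\section{Trigonometric sums which imitate a martingale}\label{sec2}

\subsection{Quadratic phases and balanced polynomials}

We begin with a classical computation.

\begin{lem}\label{chirp}
Fix $0<\delta\le1$. When the real number $L$ tends to infinity, we have in $L^2([0,1))$
$$\sum_{0\le n<L}e\Big(nx-\frac{\delta n^2}{2L}\Big)=\sqrt{\frac L\delta}\;e\Big(\frac{Lx^2}{2\delta}-\frac18\Big)1_{[0,\delta)}(x)+o(\sqrt L).$$
\end{lem}

\begin{proof}
Both the sum and the main term have squared norm $L+O(1)$. The $n$-th Fourier coefficient of the main term is
$$e\Big(-\frac{\delta n^2}{2L}-\frac18\Big)\int_{-n\sqrt{\delta/L}}^{(L-n)\sqrt{\delta/L}}e(u^2/2)\,du .$$
This Fresnel integral is bounded, and it tends to $e(1/8)$ uniformly for $L^{2/3}\le n\le L-L^{2/3}$. So the scalar product of the two functions is $L+o(L)$.
\end{proof}

\begin{defi}
A vector of $\ZZ^d$ is \emph{primitive} if the greatest common divisor of its coordinates is 1. A \emph{pattern} is a nonempty finite set of primitive, pairwise non parallel vectors. A trigonometric polynomial $F(y)=\sum_{a\in E}c_a\,e(a\cdot y)$ on $\TT^d$ is \emph{balanced} if $E$ is a pattern and there is $v\in\RR^d$ such that
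$$|c_a|^2=a\cdot v>0\quad\text{for all }a\in E.$$
\end{defi}

Distinct primitive vectors of an open half-space $\{a\cdot v>0\}$ are never parallel.

\begin{lem}\label{balance}
Let $F\ne0$ be a trigonometric polynomial on $\TT^d$ whose spectrum $E$ lies in a half-space $\{a\cdot v_0>0\}$, and let $\varepsilon>0$. There are an integer $D$, a Borel map $\chi:\TT^D\to\TT^d$ and a balanced polynomial $F'$ on $\TT^d\times\TT^D$, with spectrum in $E\times\ZZ^D$, such that
$$\|F(y+\chi(x))-F'(y,x)\|_2<\varepsilon .$$
\end{lem}

\begin{proof}
Write $F=\sum_{a\in E}c_ae(a\cdot y)$. Let $u_1,\dots,u_D\in\RR^d$ be such that no $a\cdot u_j$ vanishes, and put $\chi(x)=\frac R2\sum_jx_j^2u_j$ for $x\in[0,1)^D$. Apply Lemma \ref{chirp} with $\delta=1$, or its complex conjugate, in each variable $x_j$. When $R\to\infty$, $F(y+\chi(x))$ is at $L^2$ distance $o(1)$ from a polynomial with frequencies $(a,n)$, where $a\in E$ and $n$ runs through a box of $\ZZ^D$ with sides $R|a\cdot u_j|$. The coefficient of $(a,n)$ has squared modulus
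\begin{equation}\label{spread}
\frac{|c_a|^2}{R^D\prod_j|a\cdot u_j|}.
\end{equation}
We use this operation twice. The composition of the two changes of variables is again of the form $y+\chi(x)$.

The first time, take $u_j=v_0$ for all $j$. For a given $a$, the proportion of $n$ such that $(a,n)$ is not primitive is at most $\sum_{p\text{ prime}}p^{-D}+o(1)$. If $D$ and then $R$ are large, deleting these frequencies has an arbitrarily small cost in $L^2$. The remaining ones lie in the half-space defined by $(v_0,0)$. So we may now assume that $E$ is a pattern.

The second time, take $D=\#E$ and index the vectors $u$ by $E$. For $b\in E$ choose $u_b^0$ orthogonal to $b$ and to no other element of $E$. Put
$$u_b=u_b^0+\kappa r_bv_0,\qquad\text{where}\quad r_a=\frac{|c_a|^2}{(a\cdot v_0)^2\prod_{b\ne a}|a\cdot u_b^0|}.$$
For small $\kappa>0$ the quantity (\ref{spread}) equals $(1+O(\kappa))\,\kappa^{-1}R^{-D}\,a\cdot v_0$, where $O(\kappa)$ does not depend on $R$. After multiplying the coefficients by factors $1+O(\kappa)$, we have a balanced polynomial with $v=(\kappa^{-1}R^{-D}v_0,0)$. It remains to take $\kappa$ small and then $R$ large.
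\end{proof}

\subsection{Packing of intervals}

\begin{notas}
Let $X$ be the product of copies of $\TT$ indexed by the positive integers. A \emph{cylinder} is a finite union of sets which restrict finitely many coordinates to intervals. For an integer $m\ge1$ and a real $\lambda>0$, define $\sigma_m:X\to X$ and $\Sigma_\lambda:\TT\to X$ by
$$\sigma_m\big((x_n)_n\big)=(x_{mn})_n,\qquad\Sigma_\lambda(x)=\big(\lambda\cos(2\pi nx)\bmod1\big)_n .$$
The maps $\sigma_m$ commute and preserve the measure. Moreover $\Sigma_\lambda(mx)=\sigma_m\Sigma_\lambda(x)$ and $\Sigma_\lambda(-x)=\Sigma_\lambda(x)$.

For a primitive $a\in\ZZ^d$ and $x\in\TT$, the fiber $\{\theta\in\TT^d:a\cdot\theta=x\}$ is a translate of a subtorus. We denote its Haar probability by $\mu_{a,x}$.
\end{notas}

\begin{lem}\label{equi}
a) For every cylinder ${\cal C}$, $1_{\cal C}\circ\Sigma_\lambda$ tends to the constant $|{\cal C}|$ in the weak-star topology of $L^\infty(\TT)$ when $\lambda\to\infty$.

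b) Let $E$ be a pattern and $a\in E$. For almost every $x$, for all cylinders ${\cal C}_b$ and every bounded Borel function $g$,
$$\lim_{\lambda\to\infty}\int g(\theta)\prod_{b\in E\setminus\{a\}}1_{{\cal C}_b}(\Sigma_\lambda(b\cdot\theta))\,d\mu_{a,x}=\prod_{b\in E\setminus\{a\}}|{\cal C}_b|\;\int g\,d\mu_{a,x}.$$
\end{lem}

\begin{proof}
We prove b); the proof of a) is the same, on $\TT$. By Weyl's criterion it is enough to show that $\int g\,e(\lambda\phi)\,d\mu_{a,x}\to0$ for each of the countably many nontrivial integer combinations $\phi$ of the functions $\cos(2\pi nb\cdot\theta)$, $n\ge1$, $b\ne a$. The vectors $\pm nb$ are distinct and not parallel to $a$. So the derivative of $\phi$ in some direction orthogonal to $a$ is a nonzero trigonometric polynomial, and it vanishes only on a null set. Hence, for almost every $x$, the image of $\mu_{a,x}$ by $\phi$ is absolutely continuous. We conclude by the Riemann--Lebesgue lemma.
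\end{proof}

\begin{defi}
Let $E$ be a pattern with $s$ elements. Let $V=-V\subset\TT$ be a finite union of intervals with $|V|>0$. For $a\in E$ put
$$\Lambda_a^V(x)=\int\prod_{b\in E\setminus\{a\}}1_V(b\cdot\theta)\,d\mu_{a,x}(\theta).$$
We call $V$ \emph{$(E,\eta)$-uniform} if $\|\Lambda_a^V-|V|^{s-1}\|_1\le\eta|V|^s$ for every $a\in E$.
\end{defi}

We need Kahn's form of the Frankl--R\"odl--Pippenger theorem.

\begin{thm}[\cite{Kahn}]\label{kahn}
For every integer $s$ and every $\eta>0$ there is $\gamma>0$ with the following property. Suppose that the edges of a finite hypergraph have $s$ vertices and carry nonnegative weights. Suppose that the edges containing any given vertex have total weight at most $1$, and that those containing any two given distinct vertices have total weight at most $\gamma$. Then there is a family of pairwise disjoint edges whose cardinality is at least $1-\eta$ times the total weight of all edges.
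\end{thm}

\begin{lem}\label{pack}
Let $E\subset\ZZ^d$ be a pattern with $s$ elements. Let $\alpha_a$, $a\in E$, be positive numbers whose inverses are linearly independent over $\QQ$. If $V$ is $(E,\eta)$-uniform, there are $\delta>0$ with $\delta\sum_a\alpha_a\le1$ and a finite set $\Theta\subset\TT^d$ such that the intervals
$$I_{a,\theta}=a\cdot\theta+(0,\delta\alpha_a)\quad\text{and}\quad-I_{a,\theta}\qquad(a\in E,\ \theta\in\Theta)$$
are pairwise disjoint, are contained in $V$, and cover $V$ up to measure $9s\eta$.
\end{lem}

\begin{proof}
We may assume $\eta<1/9$ and, by rescaling, $\sum_a\alpha_a=1$. Cut $\TT$ into arcs $J_a$ of lengths $\alpha_a$. The sets $V_a=\{x\in V:\lambda\cos(2\pi x)\in J_a\bmod1\}$ are symmetric finite unions of intervals, and they form a partition of $V$. For a large integer $K$ put $K_a=\lceil K/\alpha_a\rceil$ and
$$f_a(x)=\frac{1_{V_a}(x)}{\alpha_a|V|}\cdot\frac{1_{[0,\eta)}(K_ax\bmod1)}\eta,\qquad h_a(x)=\int\prod_{b\ne a}f_b(b\cdot\theta)\,d\mu_{a,x}.$$
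These functions are bounded independently of $\lambda$ and $K$. Let $\mathfrak m$ be the measure on $\TT^d$ with density $\prod_af_a(a\cdot\theta)$. Its image by $\theta\mapsto a\cdot\theta$ has density $f_ah_a$.

If the integers $j_b$, $b\ne a$, are not all zero, then $\sum_bj_bb/\alpha_b\notin\RR a$. Indeed the $b$ are nonzero rational vectors of $\RR^d/\RR a$, and the $1/\alpha_b$ are independent over $\QQ$. So the frequency $\sum_bj_bK_bb$, restricted to the subtorus $\{a\cdot\theta=0\}$, tends to infinity with $K$. By the Riemann--Lebesgue lemma and Weyl's criterion,
$$\lim_{K\to\infty}h_a(x)=\int\prod_{b\ne a}\frac{1_{V_b}(b\cdot\theta)}{\alpha_b|V|}\,d\mu_{a,x}.$$
By Lemma \ref{equi} the right side tends almost everywhere to $|V|^{1-s}\Lambda_a^V(x)$ when $\lambda\to\infty$. In the same iterated limit, $f_a$ tends weak-star to $1_V/|V|$. Since $V$ is uniform, we can fix $\lambda$ so that, for all large $K$,
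\begin{equation}\label{marg}
\int f_a\ge1-\eta,\qquad\int f_a\,|h_a-1|\le2\eta\qquad(a\in E).
\end{equation}

A vertex of type $a$ is a pair $\{I,-I\}$, where $I=(j/K_a,(j+1)/K_a)$ with $j\in\ZZ$, $I\subset V_a$ and $I\ne-I$. Different vertices occupy disjoint parts of $V$. Outside a set of $\mathfrak m$-measure $O(1/K)$, each $a\cdot\theta$ lies in an interval of a vertex of type $a$, at distance less than $\eta/K_a$ from its left end. These $s$ vertices form the edge of $\theta$. We give to each edge the weight $\frac12K|V|$ times the $\mathfrak m$-measure of the set of $\theta$ which produce it.

For $a\ne b$ the point $(a\cdot\theta,b\cdot\theta)$ is uniform on $\TT^2$ under the Haar measure. So the edges through two given vertices have total weight $O(1/K)$. For a vertex of type $a$ we have $\frac12K|V|\int_{I\cup-I}f_a=K/(\alpha_aK_a)\le1$, so the edges through it have total weight at most
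$$1+\tfrac12K|V|\int_{I\cup-I}f_a\,|h_a-1| .$$
At each vertex in turn, we lower the weights until this total is at most 1. By (\ref{marg}) this costs at most $\frac12K|V|\cdot2s\eta$ in all, and $\mathfrak m$ has mass at least $1-3\eta$. For large $K$, Theorem \ref{kahn} therefore gives at least $\frac12K|V|(1-(2s+5)\eta)$ disjoint edges.

Let $\Theta$ contain one $\theta$ for each of them, and let $\delta=(1-2\eta)/K$. For large $K$ we have $\delta\alpha_a\le(1-\eta)/K_a$, so $I_{a,\theta}$ lies in the interval of the corresponding vertex. Each $\theta$ covers a measure $2\delta$. The total is at least $|V|(1-(2s+7)\eta)$.
\end{proof}

\subsection{A general result}

\begin{defi}
Nonzero functions $\xi_1,\dots,\xi_p\in L^2(\TT^{p+1})$ are \emph{analytic differences} if $\xi_i$ depends only on the coordinates $z_0,\dots,z_i$ and all its frequencies $\omega$ satisfy $\omega_i\ge1$. A \emph{test function} is a 2-Lipschitz function $\psi:\CC\to[-1,1]$ such that $\psi(\overline\zeta)=\psi(\zeta)$.
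\end{defi}

The set $M$ below serves to pass from the cosine to general functions $\varphi$. For the cosine alone one could take $M=\{1\}$ and $W=V$.

\begin{prop}\label{stage}
Let $\xi_1,\dots,\xi_p$ be analytic differences, $M$ a nonempty finite set of positive integers, and $\varepsilon>0$. There are a pattern $E$ and numbers $\eta>0$, $B>1$ with the following property.

Let $V$ be an $(E,\eta)$-uniform set and $W\subset\TT$ a Borel set such that
\begin{equation}\label{tile}
\int_\TT\Big|\sum_{m\in M}1_V(mx)-1_W(x)\Big|\,dx\le\eta .
\end{equation}
Then there is $C$ such that, for all real numbers $N\ge C$, $T_1\ge CN$ and $T_{i+1}\ge BT_i$ $(1\le i<p)$, one can find sets of integers $S_i\subset[T_i,BT_i)$, each a disjoint union of sets of the form $nM$, which satisfy for $1\le i\le p$:

a) $\big|\,\#S_i/N-|W|\,\|\xi_i\|_2^2\,\big|\le\varepsilon$;

b) $\|1_{\TT\setminus W}\,P_{S_i}\|_2\le\varepsilon\sqrt N$;

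c) for every test function $\psi$,
$$\Big|\int_W\psi\Big(\frac{P_{S_1}+\dots+P_{S_i}}{\sqrt N}\Big)-|W|\int\psi(\xi_1+\dots+\xi_i)\Big|\le\varepsilon .$$
\end{prop}

\begin{proof}
We use two balanced polynomials. The first represents the $\xi_i$. The second represents an indicator function and provides the coefficients 0 and 1. Let $\kappa>0$ be small in terms of $\varepsilon$ and the $\xi_i$.

\medskip\noindent\emph{The two polynomials.}
Truncate the Fourier series of the $\xi_i$. The truncations have disjoint spectra, which lie in the half-space defined by $(1,L,\dots,L^p)$ for $L$ large. Apply Lemma \ref{balance} to their sum. We get a balanced polynomial on a torus $\TT^r$, whose coordinates are numbered from 0:
$$H=H_1+\dots+H_p,\qquad H_i(z)=\sum_{\omega\in\Omega_i}b_\omega\,e(\omega\cdot z),\qquad|b_\omega|^2=\omega\cdot w=:\beta_\omega .$$
Here $\omega_i\ge1$ and $\omega_{i+1}=\dots=\omega_p=0$ for $\omega\in\Omega_i$. The change of variables in the lemma preserves the measure and the first $p+1$ coordinates of the frequencies. So $(H_i)_i$ can be taken at $L^2$ distance less than $\kappa$ from a vector with the same law as $(\xi_i)_i$. Put $\Omega=\bigcup_i\Omega_i$.

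The indicator of $[0,\gamma)\subset\TT$ has mean $\gamma$ and norm $\sqrt\gamma$. For small $\gamma$ it is therefore approximated, with small relative error in $L^2$, by twice the real part of a polynomial with positive frequencies. Lemma \ref{balance} then gives a Borel subset $A$ of a torus $\TT^d$ and a balanced polynomial $F(y)=\sum_{a\in E}c_ae(a\cdot y)$, with $|c_a|^2=a\cdot v=:\alpha_a$, such that
\begin{equation}\label{indic}
\|1_A-2\Re F\|_2<\frac\kappa{\#M}\,\|F\|_2 .
\end{equation}
This defines the pattern $E$.

The rational functions $v\mapsto1/(a\cdot v)$, $a\in E$, have distinct polar hyperplanes, so they are linearly independent. The same holds for $w\mapsto1/(\omega\cdot w)$, $\omega\in\Omega$, and hence for the products. After a slight change of $v$, $w$ and of the moduli of the coefficients, we may thus assume that the numbers $1/(\alpha_a\beta_\omega)$ are independent over $\QQ$, and that the coordinates of $w$ are independent over $\QQ$. In particular the $1/\alpha_a$ are independent over $\QQ$.

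\medskip\noindent\emph{Adjustment of the arguments.}
For $v'\in\RR^d$ and $w'\in\RR^r$ put $\alpha_a'=a\cdot v'$, $\beta_\omega'=\omega\cdot w'$ and
$$c_{a,\omega}=\sqrt{\frac{\alpha_a}{\beta_\omega}}\;b_\omega\;e\Big(\frac18-\frac{(\alpha_a'\beta_\omega')^2}{2\alpha_a\beta_\omega}\Big),\qquad F_\omega(y)=\sum_{a\in E}c_{a,\omega}\,e(a\cdot y).$$
We have $|c_{a,\omega}|=|c_a|$. Start with integer vectors $v'$, $w'$ such that no $\alpha'_a\beta'_\omega$ vanishes. The numbers $(\alpha_a'\beta_\omega')^2/(\alpha_a\beta_\omega)$ are then independent over $\QQ$. By Kronecker's theorem we can multiply $v'$ by a real number so that every $c_{a,\omega}$ is as close as we wish to $c_a$. In view of (\ref{indic}), we obtain
\begin{equation}\label{indic2}
\|1_A-2\Re F_\omega\|_2<\frac\kappa{\#M}\,\|F\|_2\qquad(\omega\in\Omega).
\end{equation}

Put $\Gamma=\max_{\omega\in\Omega}\sum_j|\omega_j|$ and $B=6\Gamma^2\max M$. Let $\eta$ be small in terms of $\varepsilon$, $H$, $M$ and $E$. Given $V$ and $W$, Lemma \ref{pack} provides $\delta$ and $\Theta$. Let $U$ be the union of the intervals $\pm I_{a,\theta}$. By (\ref{tile}),
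\begin{equation}\label{tile2}
\int_\TT\Big|\sum_{m\in M}1_U(mx)-1_W(x)\Big|\,dx\le\eta':=(1+9\,\#E\,\#M)\,\eta .
\end{equation}
All these objects are now fixed, and the symbols $o(\cdot)$ refer to $N\to\infty$.

\medskip\noindent\emph{Position of the frequencies.}
We claim that, for $C$ large, there are vectors ${\bf t}_\theta\in\ZZ^r$, $\theta\in\Theta$, such that the integers
$$m(\omega\cdot{\bf t}_\theta+n),\qquad m\in M,\quad\theta\in\Theta,\quad\omega\in\Omega,\quad0\le n<N\delta\beta_\omega,$$
are all distinct and belong to $[T_i,BT_i)$ when $\omega\in\Omega_i$.

Choose all the coordinates of these vectors independently and uniformly. Coordinate $i\in\{1,\dots,p\}$ is an integer of $[2\Gamma T_i,4\Gamma T_i]$, and every other coordinate is an integer of $[0,T_1]$. Since $4\Gamma T_{i-1}\le T_i$, we have $\Gamma T_i\le\omega\cdot{\bf t}_\theta\le4\Gamma^2T_i$ for $\omega\in\Omega_i$. Also $n\le T_1$ for $C$ large, so the inclusion holds. For $(m,\theta,\omega)\ne(m',\theta',\omega')$ the integer linear form $m\,\omega\cdot{\bf t}_\theta-m'\omega'\cdot{\bf t}_{\theta'}$ is nonzero, because $\omega$ and $\omega'$ are primitive. It falls in a given interval of length $O(N)$ with probability $O(N/T_1)=O(1/C)$. A union bound proves the claim.

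\medskip\noindent\emph{The sets.}
Let ${\bf Y}$ be a $d\times r$ matrix with entries in $\TT$. For $0\le n<N\delta\beta_\omega$ define the point of $\TT^d$
$$y_{\theta,\omega}(n)={\bf Y}\omega-n\theta-\frac{n^2}{2N\beta_\omega}\,v-\frac{n\beta_\omega'}{\sqrt N\,\beta_\omega}\,v' ,$$
and put
$$S_i^0=\{\omega\cdot{\bf t}_\theta+n:\ \theta\in\Theta,\ \omega\in\Omega_i,\ y_{\theta,\omega}(n)\in A\},\qquad S_i=\bigcup_{m\in M}mS_i^0 .$$
Let $\widetilde P_i$ be the polynomial obtained from $P_{S_i^0}$ by replacing $1_A$ with $2\Re F_\omega$:
$$\widetilde P_i(x)=\sum_{\theta\in\Theta}\ \sum_{\omega\in\Omega_i}\ \sum_{0\le n<N\delta\beta_\omega}2\Re F_\omega(y_{\theta,\omega}(n))\;e((\omega\cdot{\bf t}_\theta+n)x).$$
If ${\bf Y}$ is uniform, so is each $y_{\theta,\omega}(n)$. By Parseval's formula and (\ref{indic2}), some ${\bf Y}$ satisfies, for large $N$,
\begin{equation}\label{round}
\sum_i\|P_{S_i^0}-\widetilde P_i\|_2^2\le\frac{\kappa^2\|F\|_2^2}{(\#M)^2}\;\#\Theta\sum_{\omega\in\Omega}(N\delta\beta_\omega+1)\le\frac{\kappa^2\|H\|_2^2}{(\#M)^2}\,N .
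\end{equation}
Here we used $2\delta\,\#\Theta\,\|F\|_2^2=|U|\le1$. We fix such a matrix.

\medskip\noindent\emph{Computation of $\widetilde P_i$.}
Fix $a$, $\theta$, $\omega$, and write $x=a\cdot\theta+u$ and $u_0=\alpha_a'\beta_\omega'/(\beta_\omega\sqrt N)$. Then
$$a\cdot y_{\theta,\omega}(n)+nx=a\cdot{\bf Y}\omega+n(u-u_0)-\frac{\alpha_an^2}{2N\beta_\omega}.$$
Apply Lemma \ref{chirp} with $N\delta\beta_\omega$ and $\delta\alpha_a$ in place of $L$ and $\delta$. Since $u_0\to0$, we get in $L^2(\TT)$, with $0<u<\delta\alpha_a$ on $I_{a,\theta}$,
$$\sum_ne(a\cdot y_{\theta,\omega}(n)+nx)=\sqrt{\frac{N\beta_\omega}{\alpha_a}}\;e\Big(a\cdot{\bf Y}\omega+\frac{N\beta_\omega(u-u_0)^2}{2\alpha_a}-\frac18\Big)1_{I_{a,\theta}}(x)+o(\sqrt N).$$
Expand the square. The terms in $u^2$ and in $u$ are linear in $\omega$, and the constant term is the one which appears in $c_{a,\omega}$. Therefore
$$c_{a,\omega}\sum_ne\big(a\cdot y_{\theta,\omega}(n)+(\omega\cdot{\bf t}_\theta+n)x\big)=\sqrt N\,b_\omega\,e(\omega\cdot z(x))\,1_{I_{a,\theta}}(x)+o(\sqrt N),$$
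where the point $z(x)\in\TT^r$, which does not depend on $\omega$, is defined on $I_{a,\theta}$ by
$$z(x)={\bf Y}^{\top}a+x\,{\bf t}_\theta+\frac{Nu^2}{2\alpha_a}\,w-\frac{\sqrt N\,\alpha_a'u}{\alpha_a}\,w' .$$
The contribution of $\overline{F_\omega}$ to $\widetilde P_i(x)$ is the conjugate of the contribution of $F_\omega$ to $\widetilde P_i(-x)$. So define $g_i(x)=H_i(z(x))$ and $g_i(-x)=\overline{g_i(x)}$ for $x\in I_{a,\theta}$, and $g_i=0$ outside $U$. Summing over $a$, $\theta$ and $\omega$ gives $\widetilde P_i=\sqrt Ng_i+o(\sqrt N)$, uniformly in ${\bf Y}$ and the ${\bf t}_\theta$. With (\ref{round}) we obtain, for large $N$,
\begin{equation}\label{approx}
\|N^{-1/2}P_{S_i}-G_i\|_2\le2\kappa\|H\|_2,\qquad\text{where }G_i(x):=\sum_{m\in M}g_i(mx).
\end{equation}

\medskip\noindent\emph{Distribution.}
For $k\in\ZZ^r\setminus\{0\}$, the phase $k\cdot z(x)$ is a quadratic polynomial on $I_{a,\theta}$, with second derivative $N\,k\cdot w/\alpha_a\ne0$. Hence $\int_{I_{a,\theta}}e(k\cdot z(x))\,dx=O(N^{-1/2})$, uniformly in ${\bf Y}$ and ${\bf t}_\theta$. So on each $I_{a,\theta}$ the point $z(x)$ becomes equidistributed in $\TT^r$.

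Let $f(\zeta_1,\dots,\zeta_p)$ be either $|\zeta_i|^2$ or $\psi(\zeta_1+\dots+\zeta_i)$ with $\psi$ a test function. It is invariant under conjugation. By (\ref{tile2}) we have $\sum_m1_U(mx)=1_W(x)$ outside a set of measure $\eta'$. Consequently $\|1_{\TT\setminus W}G_i\|_2^2=O(\eta')$, and
\begin{align*}
\int_Wf(G_1,\dots,G_p)&=\#M\int_Uf(g_1,\dots,g_p)+O(\eta')\\
&=|W|\int_{\TT^r}f(H_1,\dots,H_p)+O(\eta')+o(1).
\end{align*}
The constants in $O(\eta')$ depend only on $H$ and $M$. The term $o(1)$ is uniform in $\psi$, because the test functions are uniformly Lipschitz. Together with (\ref{approx}) and the choice of $H$, this gives a), b) and c), provided $\kappa$ is small, then $\eta$ is small, and finally $C$ is large.
\end{proof}

\section{Construction of the sequence}\label{sec3}

In this section we fix a positive sequence $c_n\to0$ and centered probabilities $\nu_l$, $l\ge2$, with variance exactly 1. We call $l$ the \emph{level}. We will build a sequence for which the law of $Z_N/\sqrt N$ follows $\nu_l$, the level growing slowly with $N$.

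\subsection{A martingale with prescribed marginals}

Martingales whose marginals are the dilates of a given law are classical (see \cite{MY}). The following one is enough for us.

\begin{lem}\label{mart}
Let $\nu$ be centered with variance $1$, and let $1=s_0<s_1<\dots<s_p$. There are real functions $Y_0,\dots,Y_p$ on $\TT^{p+1}$, each of law $\nu$, and analytic differences $\xi_1,\dots,\xi_p$ such that
$$\|\xi_i\|_2^2=s_i-s_{i-1},\qquad\sqrt2\,\Re(\xi_1+\dots+\xi_i)=\sqrt{s_i}\,Y_i-Y_0 .$$
\end{lem}

\begin{proof}
Identify $\TT$ with $[0,1)$, and let $G$ be a function on $\TT$ with law $\nu$. Put $r_i=\sqrt{s_{i-1}/s_i}$ and $Y_0=G(z_0)$. Let $Y_i=Y_{i-1}$ if $z_i<r_i$, and $Y_i=G((z_i-r_i)/(1-r_i))$ otherwise. Each $Y_i$ has law $\nu$. The function $d_i=\sqrt{s_i}\,Y_i-\sqrt{s_{i-1}}\,Y_{i-1}$ has zero integral in $z_i$, so $\|d_i\|_2^2=s_i-s_{i-1}$. Take for $\xi_i$ the projection of $\sqrt2\,d_i$ on the frequencies with $\omega_i\ge1$.
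\end{proof}

\subsection{Clocks and towers}

The choices of this subsection do not depend on the time spent at each level.

Let $M_l$ be the set of integers whose prime factors are at most $l$ and occur with exponents less than $l$. These sets increase with $l$, and
\begin{equation}\label{folner}
\#(jM_l\,\triangle\,M_l)/\#M_l\to0\quad\text{for every integer }j\ge1 .
\end{equation}

A \emph{type of level $l$} is a triple of integers $(l',u,u')$ with $l'\in\{l,l+1\}$, $0\le u<l^4$ and $0\le u'<l'^4$. It determines numbers $1=s_0<\dots<s_p$, where $p=l^4-u+u'$: the first $l^4-u$ ratios $s_{i+1}/s_i$ equal $e^{1/l}$, and the other ones equal $e^{1/l'}$. Apply Lemma \ref{mart} to these numbers and to $\nu_l$, and then Proposition \ref{stage} with $M=M_l$ and $\varepsilon=2^{-l}$. This attaches to each type a pattern $E$ and numbers $\eta$, $B$. Choose a decreasing positive sequence $\eta_l<(l+1)^{-8}$ and an increasing sequence $B_l$ such that $\eta_l\le\eta$ and $B_l\ge B$ for all types of level $l$.

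\begin{lem}\label{clock}
There are a cylinder ${\cal B}_l\subset X$ and a uniformly distributed function $\Phi_l:X\to\{0,\dots,l^4-1\}$, whose level sets are cylinders, such that
$$\Big\|\sum_{m\in M_l}1_{{\cal B}_l}\circ\sigma_m-1\Big\|_1<\frac{\eta_l}3,\qquad\sum_{m\in M_l}\big|\{\Phi_l\circ\sigma_m\ne\Phi_l\}\big|<\frac{\eta_l}3 .$$
\end{lem}

\begin{proof}
The Rokhlin lemma \cite{Co,KW} says that, for a free measure preserving action of $\ZZ^d$ on a standard probability space and a cube of $\ZZ^d$, there is a set whose preimages by the elements of the cube are disjoint and cover all but an arbitrarily small measure. Apply it to the multiplicative group ${\cal G}$ generated by the primes up to $l$, acting by shifts on $\TT^{\cal G}$, and to the cube $M_l$. Approximate the set obtained by a cylinder, and shift this cylinder so that it involves only coordinates indexed by integers. This gives ${\cal B}_l$.

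With coordinates in $[0,1)$, put $\Phi_l((x_n))=\lfloor l^4(\max_{n\in M_L}x_n)^{\#M_L}\rfloor$. This function is uniformly distributed. The maxima over $M_L$ and over $mM_L$ coincide with probability $\#(M_L\cap mM_L)/\#(M_L\cup mM_L)$. By (\ref{folner}) it suffices to take $L$ large.
\end{proof}

Choose an increasing sequence of integers $Q_l\ge B_l^{2(l+1)^{12}}$, with $Q_l$ larger than the indices of the coordinates on which $\Phi_l$ depends. Given positive numbers $\lambda_l$, put $\phi_l=\Phi_l\circ\Sigma_{\lambda_l}$. To a type $(l',u,u')$ of level $l$ we associate two symmetric finite unions of intervals:
\begin{equation}\label{VW}
W=\{x:\ \phi_l(x)=u,\ \phi_{l'}(Q_lx)=u'\},\qquad V=W\cap\Sigma_{\lambda_l}^{-1}{\cal B}_l .
\end{equation}

\begin{lem}\label{lambda}
The $\lambda_l$ can be chosen so that, for every type of every level $l$, the sets (\ref{VW}) satisfy the hypotheses of Proposition \ref{stage}, and $|\{\phi_l=u\}|\le2l^{-4}$.
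\end{lem}

\begin{proof}
Fix a type of level $l$. The sets $V$ and $W$ are the preimages by $(\Sigma_{\lambda_l},\Sigma_{\lambda_{l+1}})$ of sets ${\cal V},{\cal W}\subset X^2$ which do not depend on the $\lambda$'s and are finite disjoint unions of products of cylinders. Let $\sigma_m$ act diagonally on $X^2$. By Lemma \ref{clock} for $l$ and $l'$,
$$\Big\|\sum_{m\in M_l}1_{\cal V}\circ\sigma_m-1_{\cal W}\Big\|_1\le\sum_{m\in M_l}\|1_{\cal W}\circ\sigma_m-1_{\cal W}\|_1+\frac{\eta_l}3<\eta_l .$$
The two conditions defining ${\cal W}$ involve different coordinates. So $|{\cal W}|=(ll')^{-4}>\eta_l$, which forces $|{\cal V}|>0$.

Let first $\lambda_{l+1}$ and then $\lambda_l$ tend to infinity, and apply Lemma \ref{equi} at each of the two steps. The integral in (\ref{tile}) tends to the norm on the left above, $|V|$ tends to $|{\cal V}|$, and $|\{\phi_l=u\}|$ tends to $l^{-4}$. Each $\Lambda_a^V$ tends to $|{\cal V}|^{\#E-1}$ almost everywhere, hence in $L^1$. So the finitely many requirements of level $l$ hold as soon as $\lambda_l$ is large and $\lambda_{l+1}$ is large in terms of $\lambda_l$. We choose the $\lambda_l$ by induction.
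\end{proof}

Let $C_l$ be the largest of the constants $C$ which Proposition \ref{stage} now gives for the types of level $l$. Choose an increasing sequence $R_l\ge e^{l^3}C_l$, and put $K_l=2e^{l^3}Q_l^2R_{l+1}$.

\subsection{The sequence}

The construction proceeds in \emph{steps} $i\ge0$, grouped in \emph{rounds} $I_k=\{i_k,\dots,i_{k+1}-1\}$. Round $k$ has a level $l(k)$, and $t_i$ will be approximately the number of terms chosen after step $i$. We put $i_0=0$, $D_0=1$, $l(0)=2$, and
$$i_{k+1}=i_k+l(k)^4,\qquad t_{i+1}=e^{1/l(k)}\,t_i\quad(i\in I_k),\qquad D_{k+1}=Q_{l(k)}D_k .$$
We require that, for every $k$,
\begin{equation}\label{slow}
t_{i_k}\ge C_{l(k)}\qquad\text{and}\qquad c_n\le1/K_{l(k)}\ \text{ for all }n\ge t_{i_k}/2 .
\end{equation}
This holds for $k=0$ if $t_0\ge1$ is large. We take $l(k+1)=l(k)+1$ whenever (\ref{slow}) allows it, and $l(k+1)=l(k)$ otherwise. Since $t_{i_k}\to\infty$, we have $l(k)\to\infty$.

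At the point $x$ the martingale will be restarted once in each round, at the step
$$\tau_k(x)=i_k+\phi_{l(k)}(D_kx)\in I_k .$$
A \emph{stage} is a triple $\st=(k,j,j')$ with $j\in I_k$ and $j'\in I_{k+1}$. Its level is $l(k)$, its type is $(l(k+1),\,j-i_k,\,j'-i_{k+1})$, and its \emph{region} is
$$W_\st=\{\tau_k=j,\ \tau_{k+1}=j'\}=\{x:D_kx\in W\},$$
where $W$ is given by (\ref{VW}). We call $\st$ \emph{active} at the steps $i$ such that $j<i\le j'$. The sequence $(\tau_k(x))_k$ is strictly increasing. So, for $i\ge i_1$, \emph{the regions of the stages active at step $i$ form a partition of $\TT$}.

Let $l=l(k)$. A stage active at a step of $I_k$ has first index $k-1$ or $k$. So at most $2(l+1)^8$ stages are active at such a step, and there are at most $2(l+1)^{12}$ pairs $(\st,i)$ with $i\in I_k$ and $\st$ active at $i$. Number these pairs $h=0,1,\dots$ in nondecreasing order of $i$, and give the $h$-th one the window
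$$[B_l^hT^{(k)},\,B_l^{h+1}T^{(k)}),\qquad\text{where }T^{(k)}=R_{l(k)}D_k\,t_{i_k} .$$
These windows end before $T^{(k+1)}$, because $T^{(k+1)}\ge Q_lT^{(k)}$. Thus all the windows are disjoint, and they are ordered according to the steps.

For each stage $\st=(k,j,j')$ we use Proposition \ref{stage}, for its type, with $N=t_j$. We take for $T_{i-j}$ the left end of the window of $(\st,i)$, divided by $D_k$. This is allowed: $N\ge C_l$ by (\ref{slow}), $T_1\ge R_lt_{i_k}\ge C_lt_j$, and the successive ratios are at least $B_l$. The set $S_{\st,i}:=D_kS_{i-j}$ lies in the window of $(\st,i)$. The numbers attached to the type are $s_{i-j}=t_i/t_j$. Since $x\mapsto D_kx$ preserves the measure, a) and b) give
\begin{equation}\label{ab}
\big|\,\#S_{\st,i}-|W_\st|(t_i-t_{i-1})\,\big|\le2^{-l}t_i,\qquad\|1_{\TT\setminus W_\st}P_{S_{\st,i}}\|_2\le2^{-l}\sqrt{t_i},
\end{equation}
and c) holds for the sets $S_{\st,i}$ on $W_\st$.

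Let ${\cal S}_i$ be the union of the sets $S_{\st,h}$ with $h\le i$. We define $(q_n)$ as the increasing enumeration of $\bigcup_i{\cal S}_i$. Each ${\cal S}_i$ is an initial segment of this sequence.

\subsection{Convergence of the distributions}

\begin{prop}\label{conv}
Let $k\ge3$, $i\in I_k$ and $l=l(k)$. Then $\#{\cal S}_i=(1+O(1/l))\,t_i$. Moreover there is a convex combination $\nu^{(i)}$ of $\nu_{l(k-1)}$ and $\nu_{l(k)}$ such that, for $\#{\cal S}_i\le N<\#{\cal S}_{i+1}$ and every $1$-Lipschitz function $f:\RR\to[-1,1]$,
\begin{equation}\label{rate}
\int_\TT f(Z_N/\sqrt N)=\int f\,d\nu^{(i)}+O(l^{-1/2}).
\end{equation}
The implied constants do not depend on $k$, $i$, $N$ or $f$.
\end{prop}

\begin{proof}
Sum the first inequality of (\ref{ab}) over the stages active at step $i$. They have level $l-1$ or $l$, and $t_i=O(l\,(t_i-t_{i-1}))$. This gives
$$\#{\cal S}_i-\#{\cal S}_{i-1}=(1+O(l^92^{-l}))\,(t_i-t_{i-1}).$$
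The same relation holds at every step from $i_1$ on, with the level of that step. Hence $\#{\cal S}_j=O(t_j)$ for all $j$. Since $t_{i_{k-1}}\le e^{-(l-1)^3}t_i$, summing from $i_{k-1}$ to $i$ proves the first assertion.

Let $\st=(k',j,j')$ be active at step $i$. We write
$$P_{{\cal S}_i}=P_{{\cal S}_j}+\Pi_\st+\Delta_\st,\qquad\Pi_\st=\sum_{j<h\le i}P_{S_{\st,h}},$$
and we study the three terms on $W_\st$.

The term $\Delta_\st$ is a sum of $O(l^{12})$ polynomials $P_{S_{\st',h}}$, where $j<h\le i$ and $\st'\ne\st$ has level at least $l-2$. Both stages are active at step $h$, so their regions are disjoint. By the second inequality of (\ref{ab}), summing over the $O(l^8)$ stages $\st$ active at step $i$,
\begin{equation}\label{err1}
\sum_\st\int_{W_\st}|\Delta_\st|=O(l^{20}2^{-l}\sqrt{t_i}).
\end{equation}

The term $P_{{\cal S}_j}$ is what remains from before the restart. The active stages with a given $j$ have disjoint regions contained in $\{\tau_{k'}=j\}$, a set of measure $O(l^{-4})$ by Lemma \ref{lambda}. Also $t_j\le e^{-(i-j)/l}t_i$. By the Cauchy--Schwarz inequality,
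\begin{equation}\label{err2}
\sum_\st\int_{W_\st}\big(|P_{{\cal S}_j}|+\sqrt{t_j}\big)=O\Big(l^{-2}\sum_{j<i}\sqrt{t_j}\Big)=O(\sqrt{t_i}/l).
\end{equation}

For $\Pi_\st$ we use c) with the test function $\zeta\mapsto f(\sqrt{2t_j/t_i}\,\Re\zeta)$. By Lemma \ref{mart},
\begin{align*}
\int_{W_\st}f\big(\sqrt{2/t_i}\,\Re\Pi_\st\big)&=|W_\st|\int f\big(Y_{i-j}-\sqrt{t_j/t_i}\,Y_0\big)+O(2^{-l})\\
&=|W_\st|\int f\,d\nu_{l(k')}+O\big(|W_\st|\sqrt{t_j/t_i}\big)+O(2^{-l}).
\end{align*}
Put $\nu^{(i)}=\sum_\st|W_\st|\,\nu_{l(k')}$. Summing over $\st$ and using (\ref{err1}) and (\ref{err2}), we get
$$\int_\TT f\big(\sqrt{2/t_i}\,\Re P_{{\cal S}_i}\big)=\int f\,d\nu^{(i)}+O(1/l).$$
Finally $\|Z_N-\sqrt2\,\Re P_{{\cal S}_i}\|_2^2=N-\#{\cal S}_i=O(t_i/l)$ and $N=(1+O(1/l))\,t_i$. This proves (\ref{rate}).
\end{proof}

\subsection{Proof of the theorems}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\sigma^2\le1$ be the variance of $\nu$. The laws
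\begin{equation}\label{fill}
\nu_l=\Big(1-\frac1l\Big)\nu+\frac1{2l}(\delta_{a_l}+\delta_{-a_l}),\qquad a_l^2=l-(l-1)\sigma^2,
\end{equation}
are centered with variance 1 and converge weakly to $\nu$. For the corresponding sequence, (\ref{rate}) shows that $Z_N/\sqrt N$ converges in distribution to $\nu$.

\medskip\noindent\emph{The gaps.}
Suppose that $q_n$ is chosen in round $k$, with $k$ large, and let $l=l(k)$. Both $q_n$ and $q_{n+1}$ are multiples of $D_{k-1}$, and $n>\#{\cal S}_{i_k-1}\ge t_{i_k}/2$. So
$$q_n<T^{(k+1)}\le R_{l+1}\,Q_l^2D_{k-1}\,e^{l^3}t_{i_k}\le K_l\,D_{k-1}\,n .$$
By (\ref{slow}), $q_{n+1}/q_n-1\ge1/(K_ln)\ge c_n/n$.

\medskip\noindent\emph{General functions $\varphi$.}
Each $S_{\st,h}$ is a disjoint union of sets $nM_l$, where $l$ is the level of $\st$. By (\ref{folner}), $\#(j{\cal S}_i\,\triangle\,{\cal S}_i)=o(t_i)$ for every fixed $j$. Hence $\|Z_N(j\,\cdot)-Z_N\|_2/\sqrt N$ tends to 0, and it is bounded by 2. Since $\sum_{k\le N}\varphi(q_kx)=\sum_j\gamma_jZ_N(jx)$, dominated convergence gives
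$$\Big\|\sum_{k\le N}\varphi(q_k\,\cdot)-Z_N\Big\|_2=o(\sqrt N).$$

\medskip\noindent\emph{Densities.}
For fixed $k$, all but finitely many $q_n$ are multiples of $D_k$. So the sums (\ref{sums}) are $1/D_k$-periodic up to an error which tends uniformly to 0. They therefore converge in distribution to $\nu$ on each interval $[h/D_k,(h+1)/D_k)$. As $D_k\to\infty$, the indicators of these intervals span a dense subspace of $L^1(\TT)$, and the convergence holds for every density.

\medskip\noindent\emph{Sines.}
Carry out the construction with $\sqrt{-1}\,\xi_i$ in place of $\xi_i$. For even $f$, the function $\zeta\mapsto f(\sqrt{2t_j/t_i}\,\Im\zeta)$ is a test function, so (\ref{rate}) holds for the sine sums and even $f$. This suffices, since $\nu$ and the laws of the sine sums are symmetric. The rest of the proof is unchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
Centered laws with finite variance are weakly dense among all probabilities: truncate, and correct the mean by a small mass placed far away. So there are centered laws converging to $\mu$, the $l$-th of which has variance at most $\sqrt l$. By adding two small masses as in (\ref{fill}), we get centered laws $\mu_l\to\mu$ with variance exactly $\sqrt l$.

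Let $\nu_l$ be the image of $\mu_l$ by $t\mapsto l^{-1/4}t$, and let $(q_n)$ be the corresponding sequence. It satisfies (\ref{gap}), as above. For $N$ and $l$ related as in Proposition \ref{conv}, put $b_N=l^{-1/4}\sqrt N$. This tends to infinity, because $t_i\ge e^{(l-1)^3}$. Let $f:\RR\to[-1,1]$ be 1-Lipschitz, and apply (\ref{rate}) to $t\mapsto l^{-1/4}f(l^{1/4}t)$. We obtain
$$\int_\TT f(Z_N/b_N)=\int f(l^{1/4}t)\,d\nu^{(i)}(t)+O(l^{-1/4}).$$
Since $l(k-1)/l(k)\to1$, the right side tends to $\int f\,d\mu$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} Aistleitner (C.), Berkes (I.): On the central limit theorem for $f(n_kx)$, Probab. Theory Related Fields 146 (2010), p. 267-289.

\bibitem{ABT} Aistleitner (C.), Berkes (I.), Tichy (R.): Lacunary sequences in analysis, probability and number theory, arXiv:2301.05561.

\bibitem{Be} Berkes (I.): Nongaussian limit distributions of lacunary trigonometric series, Canad. J. Math. 43 (1991), p. 948-959.

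\bibitem{BG} Bobkov (S. G.), G\"otze (F.): Concentration inequalities and limit theorems for randomized sums, Probab. Theory Related Fields 137 (2007), p. 49-81.

\bibitem{Co} Conze (J.-P.): Entropie d'un groupe ab\'elien de transformations, Z. Wahrscheinlichkeitstheorie und Verw. Gebiete 25 (1972), p. 11-30.

\bibitem{CLB} Conze (J.-P.), Le Borgne (S.): Limit law for some modified ergodic sums, Stoch. Dyn. 11 (2011), p. 107-133.

\bibitem{Er} Erd\H{o}s (P.): On trigonometric sums with gaps, Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl. 7 (1962), p. 37-42.

\bibitem{Fu} Fukuyama (K.): A central limit theorem for trigonometric series with bounded gaps, Probab. Theory Related Fields 149 (2011), p. 139-148.

\bibitem{FT} Fukuyama (K.), Takahashi (S.): On limit distributions of trigonometric sums, Rev. Roumaine Math. Pures Appl. 53 (2008), p. 19-24.

\bibitem{Ga} Gaposhkin (V. F.): The central limit theorem for some weakly dependent sequences, Theory Probab. Appl. 15 (1970).

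\bibitem{JvH} Jurkat (W. B.), van Horne (J. W.): The uniform central limit theorem for theta sums, Duke Math. J. 50 (1983), p. 649-666.

\bibitem{Kac} Kac (M.): Probability methods in some problems of analysis and number theory, Bull. Amer. Math. Soc. 55 (1949), p. 641-665.

\bibitem{Kah} Kahane (J.-P.): Sur les polyn\^omes \`a coefficients unimodulaires, Bull. London Math. Soc. 12 (1980), p. 321-342.

\bibitem{Kahn} Kahn (J.): A linear programming perspective on the Frankl--R\"odl--Pippenger theorem, Random Structures Algorithms 8 (1996), p. 149-157.

\bibitem{KW} Katznelson (Y.), Weiss (B.): Commuting measure-preserving transformations, Israel J. Math. 12 (1972), p. 161-173.

\bibitem{MY} Madan (D. B.), Yor (M.): Making Markov martingales meet marginals: with explicit constructions, Bernoulli 8 (2002), p. 509-536.

\bibitem{O1} OpenAI: Asymptotically minimal maxima of real Littlewood polynomials, preprint (September 2026), github.com/openai/math.

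\bibitem{O2} OpenAI: Ultraflat real Littlewood polynomials, preprint (October 2026), github.com/openai/math.

\bibitem{SZ} Salem (R.), Zygmund (A.): On lacunary trigonometric series, Proc. Nat. Acad. Sci. U.S.A. 33 (1947), p. 333-338.

\bibitem{Ta} Takanobu (S.): Berkes' limit theorem, J. Math. Soc. Japan 71 (2019), p. 117-145.

\bibitem{TW} Thouvenot (J.-P.), Weiss (B.): Limit laws for ergodic processes, Stoch. Dyn. 12 (2012).

\end{thebibliography}

\end{document}
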